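\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\nm}[1]{\left\|{#1}\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\LF}{\mathcal L\F}
\newcommand{\B}{\mathbb B}
\newcommand{\vnotimes}{\mathbin{\overline{\otimes}}}

\title{\textsc{A short proof that the radial masa is maximal injective}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum $w$ of the generators of a free group and their inverses generates the radial masa in the associated factor. Cameron, Fang, Ravichandran and White proved that this masa is maximal injective. We give a short proof directly from the definition of injectivity. The operator $w$ is a multiple of the real part of an isometry, and the theorem follows from a commutator identity for this isometry and an induction on word length. We do not need to know beforehand that the radial algebra is singular, or even maximal abelian. The same calculations recover the tensor product and asymptotic orthogonality theorems for the radial masa, as well as Wen's absorption theorem.
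\end{abstract}

\section{Introduction}

In \cite{Popa}, Popa gave the first example of an abelian maximal injective subalgebra of a $\mathrm{II}_1$ factor. It is the generator masa $\{a_1\}''$ in the factor $\LF_K$ of the free group $\F_K=\langle a_1,\dots,a_K\rangle$. Cameron, Fang, Ravichandran and White later showed that for $2\leq K<\infty$ the radial masa $A$, generated by $w=\sum_{i=1}^K(a_i+a_i^{-1})$, is maximal injective as well \cite[Corollary 6.3]{CFRW}. The purpose of this paper is to give a short and elementary proof of their theorem.

The proof in \cite{CFRW} goes through Popa's asymptotic orthogonality property. Elements which almost commute with $w$ are expanded in a non-orthogonal basis due to R\u{a}dulescu \cite{Radulescu}, their coefficients are controlled by recurrence relations, and the resulting inner products are estimated by the word counting methods of Sinclair and Smith \cite{SS}. Passing from asymptotic orthogonality to maximal injectivity then takes Connes' theorem that injective algebras are hyperfinite, Popa's intertwining theorem and the singularity of $A$. Wen \cite{Wen} strengthened the result by showing that $A$ contains every injective subalgebra which meets it diffusely. His argument uses R\u{a}dulescu's basis and the estimates of \cite{CFRW}, together with strong solidity. Asymptotic orthogonality also underlies the analogous theorems in \cite{Shimada,VW}. A different route to maximal injectivity is to find a free complement and apply \cite{Popa}. Shlyakhtenko \cite{Shlyakhtenko} has recently treated free complementation of the radial masa, using approximating automorphisms built from derivations.

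We work instead with a conditional expectation $\Phi$ from $\B(\ell^2(\F_K))$ onto an injective algebra $L$ between $A$ and $\LF_K$. This strategy is due to Boutonnet and Carderi \cite{BC}, who used central states to treat subalgebras arising from subgroups. It was adapted to free products by Ozawa \cite{Ozawa} and by Boutonnet and Houdayer \cite{BH}. In Section \ref{Expectations} we record the little we need from it. The task is to find projections $Q_n$ with $\Phi(Q_n)=1$ such that $\nm{Q_nyQ_n}\to0$ for a dense set of elements $y$ orthogonal to $A$.

The point of this paper is that there is a natural choice. In Section \ref{Isometry} we write $w$ as a multiple of $V+V^*$ for an isometry $V$, and take $Q_n=V^nV^{*n}$. The projection $1-VV^*$ is a commutator with $w$, which forces $\Phi(Q_n)=1$. Section \ref{Words} gives the norm estimate, and the theorem follows in Section \ref{Radial}. These four sections use nothing beyond the basic properties of conditional expectations.

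Isometries of this kind are well known. They appear in the commutator approach to spectral theory on trees \cite{AF,GG}, and their adjoints are versions of the letter deleting operator of Pytlik and Szwarc \cite{PS}. The relations from which we construct $V$ are those of the action of $\F_K$ on its boundary (see \cite{Spielberg}). The boundedness established in Section \ref{Words} is an operator counterpart of the counting estimate \cite[Corollary 4.5]{SS}, although we do not use that result.

The rest of the paper is not needed for maximal injectivity. In Section \ref{Tensor} we recover the further results on the radial masa in \cite[Theorem 6.2, Corollaries 6.4 and 6.5]{CFRW}, and remove the type $\mathrm I$ hypothesis from the second of these. We neither use nor reprove the general tensor product theorem \cite[Theorem 2.8]{CFRW}. Section \ref{Remarks} closes the paper with a short proof of Wen's theorem.

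\section{Conditional Expectations and Injectivity}\label{Expectations}

All subalgebras in this paper are unital. Let $M\subseteq\B(\mathcal H)$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and write $E_L$ for the trace preserving conditional expectation onto a von Neumann subalgebra $L$. If $L$ is injective, then by definition $E_L$ extends to a unital completely positive map $\Phi:\B(\mathcal H)\to L$. As $\Phi$ fixes $L$ pointwise, it is an $L$-bimodule map.

\begin{lemma}\label{CE}
Let $L\subseteq M$ be injective and let $\Phi$ be as above.
\begin{enumerate}[(i)]
\item If $x\in L$ and $T\in\B(\mathcal H)$ satisfy $[x,T]\geq0$, then $\Phi([x,T])=0$.
\item If $Q\in\B(\mathcal H)$ is a projection with $\Phi(Q)=1$, then $\nm{E_L(y)}\leq\nm{QyQ}$ for all $y\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the element $\Phi([x,T])=[x,\Phi(T)]$ is positive and has trace zero. In (ii), put $P=1-Q$. For any $T$, the Schwarz inequality gives $\Phi(TP)^*\Phi(TP)\leq\nm{T}^2\Phi(P)=0$. Thus $\Phi$ vanishes on $\B(\mathcal H)P$ and, taking adjoints, on $P\B(\mathcal H)$. Hence $E_L(y)=\Phi(y)=\Phi(QyQ)$.
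\end{proof}

\section{The radial masa and an isometry}\label{Isometry}

Fix an integer $K\geq2$, and put $q=2K-1$ and $\Sigma=\{a_1^{\pm1},\dots,a_K^{\pm1}\}$. We identify group elements with their left translation operators on $\ell^2(\F_K)$ and write $|g|$ for the word length. Thus $w=\sum_{s\in\Sigma}s$ and $A=\{w\}''$. The sums $w_n=\sum_{|g|=n}g$ span the polynomials in $w$, because $w^2=w_2+2K$ and $ww_n=w_{n+1}+qw_{n-1}$ for $n\geq2$. So $L^2(A)$ consists of the functions in $\ell^2(\F_K)$ which depend only on length. Equivalently,
\begin{equation}\label{Dense}
L^2(A)=\mathcal D^\perp,\quad\text{where }\mathcal D=\mathrm{Span}\{g-h:g,h\in\F_K,\ |g|=|h|\}.
\end{equation}

For $h\in\F_K$, the first letter of the reduced form of $ha_1^n$ is the same for all large $n$. Let $p_s$ be the projection onto the closed span of those $h$ for which this letter is $s$. For any $g\in\F_K$, the reduced form of $sg$ begins with $s$ exactly when that of $g$ does not begin with $s^{-1}$. Therefore
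\begin{equation}\label{Rel}
\sum_{s\in\Sigma}p_s=1,\qquad s^{-1}p_ss=1-p_{s^{-1}}\quad(s\in\Sigma).
\end{equation}
From here to the end of Section \ref{Words} we use only these relations, so the results hold for any unitary representation of $\F_K$ with projections satisfying (\ref{Rel}).

Define $S=\sum_{s\in\Sigma}p_ss$, so that $p_sS=p_ss$. By (\ref{Rel}) we have $S^*=\sum_s(1-p_{s^{-1}})s^{-1}$ and $S^*p_sS=s^{-1}p_ss$. Hence
\begin{equation}\label{SRel}
w=S+S^*,\qquad S^*p_sS=1-p_{s^{-1}},\qquad S^*S=q,
\end{equation}
where the third identity is the sum of the second over $s\in\Sigma$. In particular $V=q^{-1/2}S$ is an isometry, and we can define projections
$$
e=1-VV^*,\qquad Q_n=V^nV^{*n}\quad(n\geq1).
$$

\begin{lemma}\label{Support}
We have $[w,S]=qe$. Furthermore, there are real polynomials $f_k$ of degree $k$ such that $f_k(w)e=V^ke$ for $k\geq 0$, and
\begin{equation}\label{Telescope}
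1-Q_n=\sum_{k=0}^{n-1}f_k(w)\,e\,f_k(w).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{SRel}), $[w,S]=S^*S-SS^*=qe$. Since $q^{-1/2}w=V+V^*$ and $V^*e=0$, the polynomials given by $f_{-1}=0$, $f_0=1$ and $f_{k+1}(t)=q^{-1/2}tf_k(t)-f_{k-1}(t)$ satisfy $f_k(w)e=V^ke$ for $k\geq0$. The right-hand side of (\ref{Telescope}) is then the telescoping sum $\sum_{k<n}V^k(1-VV^*)V^{*k}$.
\end{proof}

\section{Comparing Words in $\F_K$}\label{Words}

In this section we show that two words of the same length become close in norm when compressed by $Q_n$.

\begin{lemma}\label{Decay}
For each $y\in\mathcal D$, the sequence $(S^{*n}yS^n)_n$ is bounded. Consequently $\nm{Q_nyQ_n}=q^{-n}\nm{S^{*n}yS^n}\to0$.
\end{lemma}
\begin{proof}
We need two identities. For $s\in\Sigma$, we have $p_ssS=p_sS^2$ and $(1-p_s)sS=sp_{s^{-1}}S=sp_{s^{-1}}s^{-1}=1-p_s$. Adding these gives
\begin{equation}\label{Id1}
sS=1+p_s(S^2-1).
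\end{equation}
The second identity says that $S^*$ deletes first letters:
\begin{equation}\label{Id2}
S^{*k}gp_s=p_s\quad\text{whenever }|g|=k\text{ and }|gs|=k+1.
\end{equation}
This is trivial for $k=0$. Otherwise write $g=g't$, where $t\neq s^{-1}$ is the last letter of $g$. Then $tp_s=t(1-p_{t^{-1}})p_s=p_ttp_s=p_tSp_s$, so induction and (\ref{SRel}) give
$$
S^{*k}gp_s=S^*\big(S^{*(k-1)}g'p_t\big)Sp_s=S^*p_tSp_s=p_s.
$$

Now let $\mathcal J$ be the linear space of operators $T$ for which $(S^{*n}TS^n)_n$ is bounded. It is stable under left multiplication by $S^*$ and right multiplication by $S$. It contains every difference $p_s-p_t$, since $S^*(p_s-p_t)S=p_{t^{-1}}-p_{s^{-1}}$ is another such difference. We show by induction on $k$ that $\mathcal J$ contains the difference of any two words of length $k$, the case $k=0$ being trivial. If $gs$ and $ht$ are reduced words of length $k+1$ with last letters $s$ and $t$, then (\ref{Id1}) and (\ref{Id2}) give
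$$
S^{*k}(gs-ht)S=S^{*k}(g-h)+(p_s-p_t)(S^2-1),
$$
which lies in $\mathcal J$ by the inductive hypothesis. Hence $S^{*(k+1)}(gs-ht)S^{k+1}\in\mathcal J$, and so $gs-ht\in\mathcal J$.
\end{proof}

\section{Maximal Injectivity of the Radial Masa}\label{Radial}

The three lemmas now combine to prove the theorem. It costs nothing to include an extra tensor factor.

\begin{theorem}\label{Main}
Let $N$ be a von Neumann algebra with a faithful normal tracial state. If $L$ is an injective von Neumann algebra with $A\otimes\mathbb C1\subseteq L\subseteq\LF_K\vnotimes N$, then $L\subseteq A\vnotimes N$.
\end{theorem}
\begin{proof}
Extend $E_L$ to $\Phi:\B(\ell^2(\F_K)\otimes L^2(N))\to L$ as in Section \ref{Expectations}. Since $qe=[w,S]$, Lemma \ref{CE}(i) gives $\Phi(e\otimes1)=0$. Each $f_k(w)\otimes1$ lies in $L$, so $\Phi(Q_n\otimes1)=1$ by (\ref{Telescope}). For $y\in\mathcal D$ and $z\in N$, Lemmas \ref{CE}(ii) and \ref{Decay} now give
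$$
\nm{E_L(y\otimes z)}\leq\nm{Q_nyQ_n}\nm{z}\to0.
$$
Thus $L$ is orthogonal to all such $y\otimes z$. By (\ref{Dense}), it lies in $L^2(A)\otimes L^2(N)$ and hence in $A\vnotimes N$.
\end{proof}

As $A$ is abelian, and so injective, the case $N=\mathbb C$ is the result we set out to prove.

\begin{corollary}[{\cite[Corollary 6.3]{CFRW}}]\label{MaxInj}
The radial algebra $A$ is maximal injective in $\LF_K$ for every integer $K\geq2$.
\end{corollary}

In particular $A$ is maximal abelian, as was first shown by Pytlik \cite{Pytlik}.

\section{Tensor Products and Asymptotic Orthogonality}\label{Tensor}

To pass from Theorem \ref{Main} to tensor products of maximal injective algebras, we need a general fact which has nothing to do with free groups. For $N$ with separable predual it is a special case of a theorem of Str\u{a}til\u{a} and Zsid\'o \cite[Theorem 6.7]{SZ}. We include a proof which avoids separability.

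\begin{lemma}\label{Abelian}
Let $C=L^\infty(X)$ for a probability space $X$, and let $N$ have a faithful normal tracial state. If $B$ is maximal injective in $N$, then $C\vnotimes B$ is maximal injective in $C\vnotimes N$.
\end{lemma}
\begin{proof}
Let $L$ be an injective intermediate algebra, with $\Phi$ as in Section \ref{Expectations}, and regard $x\in L$ as an element of $L^2(X;L^2(N))$. This function is essentially separably valued, so it takes values in its essential range almost everywhere. It therefore suffices to show that each $z$ in the essential range lies in $B$.

Let $d_k\in C$ be the indicator of the non-null set $\{t:\nm{x(t)-z}_2<1/k\}$, and let $\sigma_k:C\vnotimes N\to N$ be the slice map which averages over this set. The bounded sequence $\sigma_k(x)$ converges to $z$ in $2$-norm, so $z\in N$. Define unital completely positive maps $\Psi_k:\B(L^2(N))\to N$ by $\Psi_k(T)=\sigma_k(\Phi(1\otimes T))$. They fix $B$ pointwise, and they preserve the trace on $N$ because $d_k\otimes1\in L$. As $E_L$ is the nearest point map onto $L$ for the $2$-norm,
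$$
\nm{\Psi_k(z)-z}_2\leq\frac{\nm{E_L(d_k\otimes z)-d_k\otimes z}_2}{\nm{d_k}_2}\leq\frac{\nm{(d_k\otimes1)x-d_k\otimes z}_2}{\nm{d_k}_2}\leq\frac1k.
$$
So a point-ultraweak cluster point $\Psi$ of $(\Psi_k)$ preserves the trace on $N$ and fixes $B$ and $z$. Its fixed points form a von Neumann subalgebra $P$ of $N$. Indeed, $\Psi|_N$ is contractive for the $2$-norm, and if $\Psi(c)=c$, then $\Psi(c^*c)-c^*c$ is positive with trace zero. The conditional expectation $E_P\circ\Psi$ shows that $P$ is injective. Hence $P=B$ and $z\in B$.
\end{proof}

\begin{corollary}\label{TensorCor}
If $B$ is maximal injective in a finite von Neumann algebra $N$, then $A\vnotimes B$ is maximal injective in $\LF_K\vnotimes N$.
\end{corollary}
\begin{proof}
When $N$ has a faithful normal tracial state, combine Theorem \ref{Main} and Lemma \ref{Abelian}. In general, choose central projections $c_i$ with sum $1$ such that each $Nc_i$ has such a state. By maximality $B=\bigoplus_iBc_i$, and each $Bc_i$ is maximal injective in $Nc_i$, so we can treat the summands separately.
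\end{proof}

For $B$ of type $\mathrm I$ this is \cite[Corollary 6.4]{CFRW}. When $N$ is a separable $\mathrm{II}_1$ factor, it can also be deduced from Corollary \ref{MaxInj} and the recent general theorem of \cite{Tensor}.

\begin{corollary}[{\cite[Corollary 6.5]{CFRW}}]
A tensor product of finitely many radial and generator masas is maximal injective in the tensor product of their free group factors.
\end{corollary}
\begin{proof}
By Lemma \ref{Abelian} and induction, it is enough to check Theorem \ref{Main} with $\{a_1\}''$ in place of $A$. We argue as in \cite{BC}. Let $r$ project onto the closed span of the non-trivial words whose first letter is not $a_1^{\pm1}$. The projections $a_1^ira_1^{-i}\otimes1$, for $i\in\mathbb Z$, are pairwise orthogonal and have the same value under the state $\tau\circ\Phi$. So $\Phi$ annihilates them, and $R_n=1-\sum_{|i|<n}a_1^ira_1^{-i}$ has $\Phi(R_n\otimes1)=1$. If $g$ is not a power of $a_1$, then $R_ngR_n=0$ for $n>|g|$. Lemma \ref{CE}(ii) gives $E_L(g\otimes z)=0$ for all such $g$ and all $z\in N$, as required.
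\end{proof}

Although we have bypassed asymptotic orthogonality, it too follows from Lemmas \ref{Support} and \ref{Decay}, applied in a different representation.

\begin{theorem}[{\cite[Theorem 6.2]{CFRW}}]
Let $N$ have a faithful normal tracial state and let $\omega$ be a free ultrafilter on $\mathbb N$. Suppose that $x^{(1)},x^{(2)}\in(\LF_K\vnotimes N)^\omega$ commute with $A\otimes\mathbb C1$ and are orthogonal to $(A\vnotimes N)^\omega$. If $y_1,y_2\in\LF_K\vnotimes N$ and at least one of them is orthogonal to $A\vnotimes N$, then $x^{(1)}y_1\perp y_2x^{(2)}$.
\end{theorem}
\begin{proof}
Taking adjoints if necessary, we may assume that $y_2\perp A\vnotimes N$. By (\ref{Dense}), linearity and $2$-norm density, we may take $y_1=g\otimes z_1$ and $y_2=y\otimes z_2$, with $g\in\F_K$, $y\in\mathcal D$ and $z_1,z_2\in N$. Let each $T\in\B(\ell^2(\F_K))$ act as $T\otimes1$ on the Hilbert space ultrapower of $\ell^2(\F_K)\otimes L^2(N)$. The vectors annihilated by all finite rank $T$ form a closed subspace $\mathcal H_0$, which is invariant under $\B(\ell^2(\F_K))$ and under both actions of $N$.

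Let $x=(x_m)$ be either $x^{(1)}$ or $x^{(2)}$. We claim that $x\in\mathcal H_0$. Consider the closed subspace of those $\eta\in\ell^2(\F_K)$ with
$$
\lim_{m\to\omega}\nm{(\ip{\,\cdot\,}{\eta}\otimes\mathrm{id})(x_m)}_2=0.
$$
It contains $L^2(A)$, as $x\perp(A\vnotimes N)^\omega$. It also contains the range of the self-adjoint operator $\Delta:\xi\mapsto w\xi-\xi w$, as $wx=xw$. The orthogonal complement of this range is $\ker\Delta=L^2(A'\cap\LF_K)$, which is $L^2(A)$ by Corollary \ref{MaxInj}. So the subspace is all of $\ell^2(\F_K)$, proving the claim.

Let $p_s'$ project onto the closed span of the words beginning with $s$. These projections satisfy (\ref{Rel}) modulo finite rank operators. They also commute with right translations modulo finite rank operators, since $h$ and $hh'$ have the same first letter when $|h|>|h'|$. On $\mathcal H_0$ both statements hold exactly. We can therefore construct $S$, $e$ and $Q_n$ on $\mathcal H_0$ from the $p'_s$, and these operators commute with right translations and with both actions of $N$. Since $wx=xw$, Lemma \ref{Support} gives
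$$
q\nm{ex}^2=\ip{[w,S]x}{x}=\ip{Sx}{xw}-\ip{(Sx)w}{x}=0.
$$
Then $ef_k(w)x=(ex)f_k(w)=0$ for all $k$, so $Q_nx=x$ by (\ref{Telescope}). Thus $Q_n$ fixes both $x^{(2)}$ and $x^{(1)}y_1$, and Lemma \ref{Decay} yields
\[
|\ip{y_2x^{(2)}}{x^{(1)}y_1}|\leq\nm{Q_nyQ_n}\,\nm{z_2}\,\|x^{(2)}\|_2\,\|x^{(1)}y_1\|_2\to0.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{Remarks}

The hypothesis $K\geq2$ enters the proof of Theorem \ref{Main} only through the convergence $q^{-n}\to0$ in Lemma \ref{Decay}. The hypothesis that $L$ contains $A$ is used only to obtain $\Phi(Q_n)=1$. For this a diffuse subalgebra of $A$ is enough, and so we recover the main theorem of \cite{Wen}.

\begin{proposition}[Wen]
If $L\subseteq\LF_K$ is injective and $L\cap A$ is diffuse, then $L\subseteq A$.
\end{proposition}
\begin{proof}
We use the operators on $\ell^2(\F_K)$ from Section \ref{Isometry}. For $k\geq1$ we have $ef_k(w)e=eV^ke=0$, and so $eAe=\mathbb Ce$ by weak density of the polynomials in $w$. Fix $k\geq0$ and consider the projection $e_k=V^keV^{*k}=f_k(w)ef_k(w)$. It follows that $e_kae_k=\mu(a)e_k$ for all $a\in A$, where $\mu$ is a positive normal functional on $A$. Given $\varepsilon>0$, choose finitely many projections $d_j$ in the diffuse algebra $L\cap A$ with sum $1$ and $\mu(d_j)<\varepsilon$. With $\Phi$ as in Section \ref{Expectations},
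$$
\tau(\Phi(e_k))=\tau\Big(\Phi\Big(\sum_jd_je_kd_j\Big)\Big)\leq\max_j\nm{d_je_kd_j}=\max_j\nm{e_kd_je_k}<\varepsilon.
$$
Hence $\Phi(e_k)=0$ for every $k$, and $\Phi(Q_n)=1$ by (\ref{Telescope}). Lemmas \ref{CE}(ii) and \ref{Decay} show that $E_L$ vanishes on $\mathcal D$, so $L\subseteq A$ by (\ref{Dense}).
\end{proof}

\end{document}
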